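\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\supp}{\operatorname{supp}}

\title{Reentrance down to zero temperature\\ in the infinite-range Potts gauge glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-state Potts gauge glass of Nishimori and Stephen is analyzed in the infinite-range limit without the replica method. For every $p\ge4$, we prove that the ferromagnetic phase boundary is strictly reentrant at every temperature below the multicritical point, including zero temperature. For $p=3$, we prove reentrance in an interval of temperatures below that point. Reentrance in this model was previously known from a replica calculation for $p>4$, carried out analytically near the multicritical point. We also prove that, for $p\ge4$, the susceptibility stays strictly below its marginal value throughout the Potts glass phase, in contrast to the Ising case. The coincidence between the free energies of this model, the balanced conventional Potts glass and the glassy Potts model is established along the way.
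\end{abstract}

\section{Introduction}\label{sec:intro}

Mean-field Potts glasses are standard models for the transition of a liquid to a glass, because their glass order appears discontinuously when a spin has more than four states \cite{GKS}. In the conventional Potts glass \cite{ES}, the disorder alone can produce ferromagnetic order \cite{ES,Mourrat}. The Potts gauge glass of Nishimori and Stephen \cite{NS} and the glassy Potts model \cite{MMP} avoid this through a gauge symmetry.

Yamaguchi \cite{Y} applied the replica method to the discrete Potts gauge glass. He found that its free energy at zero magnetization coincides with that of the conventional model, and he drew a replica symmetric phase diagram whose multicritical point lies on the Nishimori line. For the conventional model, the free energy was later obtained rigorously by Panchenko \cite{Pan}. Bates and Sohn \cite{BS} reduced it to a scalar Parisi formula when the colors are balanced.

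The subject of this article is the ferromagnetic boundary below the multicritical point. The gauge symmetry allows two shapes \cite{N81}. The boundary may be vertical, or it may be reentrant, so that cooling destroys ferromagnetic order. For the Sherrington--Kirkpatrick (SK) model, which is the case $p=2$, Toulouse \cite{Tou} predicted a vertical boundary, and Pei \cite{Pei} proved this using a theorem of Lopatto \cite{Lop}. For Ising models with multi-spin interactions, Ref.~\cite{Pei} also gives a computer-assisted proof of the reentrance near the multicritical point predicted in Ref.~\cite{N26a}.

The closest earlier work is that of Nishimori \cite{N26b} on the Gaussian Potts gauge glass with $p>4$. He assumes color symmetry and one-step replica symmetry breaking. Within this solution, and under a nondegeneracy condition, he shows that the curvature of the boundary at the multicritical point has the reentrant sign. That analysis is not based on a rigorous variational principle, and the one-step solution is expected to be unstable at low temperature \cite{GKS}.

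In this article, reentrance is proved with no assumption on the form of the solution. Let $J_c(\beta)$ be the ferromagnetic bias above which the system is magnetized at inverse temperature $\beta$, and let $(\beta,J_0)=(\beta_c,\beta_c)$ be the multicritical point. The main result, Theorem~\ref{thm:main}, is that
\[
\inf_{\beta_1\le\beta\le\infty}J_c(\beta)>J_c(\beta_c)=\beta_c
\qquad\text{for every $p\ge4$ and every $\beta_1>\beta_c$.}
\]
It holds for both the discrete and the Gaussian model. For $p=3$, we prove $J_c(\beta)>\beta_c$ only for $\beta$ in an interval above $\beta_c$.

The proof has two new parts. Small magnetizations are excluded by an inequality between the second and third derivatives of the Parisi solution, which shows that the susceptibility is not marginal (Theorem~\ref{thm:stable}). Magnetizations of order one are excluded by analyzing the case of equality in the gauge inequality. Equality would force a cold spin to respond to a local field as spins at the multicritical point do, and this fails in strong fields.

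Section~\ref{sec:model} defines the model, and Section~\ref{sec:parisi} applies the Parisi theory to it. Section~\ref{sec:comparison} compares it with the other Potts glasses. The stability of the glass phase is shown in Section~\ref{sec:stable}. Section~\ref{sec:gauge} develops the consequences of the gauge symmetry, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:remarks} contains concluding remarks.

\section{The model}\label{sec:model}

Let $p\ge3$ and $d=p-1$. For $x\in\Z_p$, put $\eta(x)=p\,\delta_{x,0}-1$. The discrete model \cite{NS,Y} has spins $\sigma_1,\dots,\sigma_N\in\Z_p$ and the Hamiltonian
\begin{equation}\label{eq:H}
\mathcal H=-\sum_{i<j}J_{ij}\,\eta(\nu_{ij}+\sigma_i-\sigma_j).
\end{equation}
All quenched variables are independent. The coupling $J_{ij}$ equals $J$ with probability $\xi/N$ and is zero otherwise. The shift $\nu_{ij}$ is zero with probability $\mu$ and is otherwise uniform on the nonzero values. By the infinite-range limit we mean
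\begin{equation}\label{eq:scaling}
N\ge\xi\to\infty,\qquad J=\frac1{\sqrt\xi},\qquad \mu=\frac1p+\frac{d\,J_0}{p\sqrt\xi},
\end{equation}
with a fixed bias $J_0\ge0$. In this limit the Nishimori line $\beta pJ=\log[\mu d/(1-\mu)]$ becomes $\beta=J_0$.

Choose vectors $e_a\in\R^d$, $a\in\Z_p$, with $e_a\cdot e_c=\eta(a-c)$. Then $\sum_ae_a=0$ and $p^{-1}\sum_ae_ae_a^{\top}=I$. Every permutation of the $e_a$ is induced by an orthogonal map, and we write $U_ce_a=e_{a+c}$. The magnetization is $m(\sigma)=N^{-1}\sum_ie_{\sigma_i}$. The letter $z$ always denotes a standard Gaussian vector in $\R^d$.

For a function $G$ on a finite set, we write $[G]_\beta=\beta^{-1}\log\sum e^{\beta G}$ and $[G]_\infty=\max G$. The Gibbs average is $\langle\,\cdot\,\rangle$; at $\beta=\infty$ it is the uniform average over maximizers. For functions of $\sigma$,
\begin{equation}\label{eq:basic}
[G+G']_\beta\ge[G]_\beta+\langle G'\rangle,\qquad
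\bigl|[G]_\beta-[G]_{\beta'}\bigr|\le N|\beta^{-1}-\beta'^{-1}|\log p .
\end{equation}

The Gaussian model is defined by $-\mathcal H=G$, where
\begin{equation}\label{eq:G}
G(\sigma)=\frac1{\sqrt{2N}}\sum_{i,j=1}^NY_{ij}\cdot e_{\sigma_i-\sigma_j},\qquad Y_{ij}=g_{ij}+\frac{J_0e_0}{\sqrt{2N}},
\end{equation}
and the $g_{ij}\in\R^d$ are independent standard Gaussian vectors. Thus $G=G_0+NJ_0|m|^2/2$, where $G_0$ is centered and
\begin{equation}\label{eq:cov}
\E\,G_0(\sigma)G_0(\tau)=\tfrac N2\,|m(\sigma-\tau)|^2 .
\end{equation}
Up to an additive constant, $G$ has the same law as the sum over $i<j$ with couplings $g_{ij}/\sqrt N+J_0e_0/N$.

The two models have the same thermodynamics. Indeed, the couplings of \eqref{eq:H} are the vectors $J_{ij}e_{-\nu_{ij}}$. They have mean $J_0e_0/N$, second moment $N^{-1}(I+O(\xi^{-1/2}))$ and third absolute moment $O(N^{-1}\xi^{-1/2})$. Replacing them one by one with Gaussian couplings, as in the Lindeberg method \cite{Cha}, changes $N^{-1}\E[-\mathcal H]_\beta$ by $O(\xi^{-1/2})$ at finite $\beta$. The limits at $\beta=\infty$ then agree by \eqref{eq:basic}. The same holds after adding any multiple of $N|m|^2$ to both Hamiltonians.

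The covariance \eqref{eq:cov} is convex in $m(\sigma-\tau)$ and constant on the diagonal. The argument of Guerra and Toninelli \cite{GT} therefore gives the limit
\[
F_\beta(h)=\lim_{N\to\infty}N^{-1}\E\,[G_0+Nh\cdot m]_\beta,\qquad h\in\R^d .
\]
This function is convex and $\sqrt d$-Lipschitz in $h$. For $J_0>0$, minus the free energy per spin is
\begin{equation}\label{eq:phi}
\phi(\beta,J_0):=\lim_{N\to\infty}N^{-1}\E[G]_\beta=\max_h\Bigl\{F_\beta(h)-\frac{|h|^2}{2J_0}\Bigr\},
\end{equation}
and $\phi(\beta,0)=F_\beta(0)$. The lower bound in \eqref{eq:phi} follows from $J_0|m|^2/2\ge h\cdot m-|h|^2/2J_0$. For the upper bound, split the sum according to the at most $(N+1)^p$ values of $m$, take $h=J_0m$, and use Gaussian concentration.

The ferromagnetic boundary is
\[
J_c(\beta)=\sup\{J_0\ge0:\ \phi(\beta,J_0)=\phi(\beta,0)\},\qquad 0<\beta\le\infty .
\]
By convexity in the coefficient of $|m|^2$, both models satisfy $\E\langle|m|^2\rangle\to0$ for $J_0<J_c(\beta)$ and $\liminf\E\langle|m|^2\rangle>0$ for $J_0>J_c(\beta)$. From now on we work with the Gaussian model.

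Finally, we define
\begin{equation}\label{eq:psi}
\psi(s)=\E\log\Bigl[\frac1p\sum_ae^{\,e_a\cdot(se_0+\sqrt s z)-ds/2}\Bigr],\qquad
\frac1{\beta_c^2}=\sup_{s>0}\frac{4\psi(s)}{ds^2},
\end{equation}
and $\Gamma_0(s)=2\psi'(s)/d$. Let $\hat e$ be the average of $e_a$ with the weights appearing in \eqref{eq:psi}. Gaussian integration by parts and Bayes' rule give $d\,\Gamma_0(s)=\E\,e_0\cdot\hat e=\E|\hat e|^2$, so $0\le\Gamma_0<1$.

\section{The application of the Parisi theory}\label{sec:parisi}

For finite $\beta$, let $\mathcal M_\beta$ be the set of nondecreasing right-continuous functions $\gamma:[0,1]\to[0,\beta]$ with $\gamma(1)=\beta$. Each is the distribution function of a measure $\dd\gamma$ on $[0,1]$. Let $\Psi$ solve
\begin{equation}\label{eq:pde}
\partial_t\Psi+\tfrac12\bigl(\Delta\Psi+\gamma(t)|\nabla\Psi|^2\bigr)=0,\qquad \Psi(1,x)=[\,a\mapsto e_a\cdot x\,]_\beta,
\end{equation}
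and set
\[
\mathcal P(\gamma)=\Psi(0,0)-\frac d2\int_0^1t\gamma(t)\,\dd t .
\]

We use the standard properties of this equation \cite{AC,JT,Chen}. The solution is invariant under permutations of the $e_a$, and $|\nabla\Psi|\le\sqrt d$. At finite $\beta$ all its spatial derivatives are bounded and continuous. The maximum principle gives
\begin{equation}\label{eq:lip}
\sup|\Psi_{\beta,\gamma}-\Psi_{\beta',\gamma'}|\le\frac d2\int_0^1|\gamma-\gamma'|+|\beta^{-1}-\beta'^{-1}|\log p ,
\end{equation}
which is valid for all bounded nonnegative coefficients and also for $\beta=\infty$. In particular, $\mathcal P$ has a minimizer in $\mathcal M_\beta$. Since $\nabla\Psi$ is bounded, the interior estimates for the heat equation give the following uniform version.
\begin{itemize}
\item[(R)] If $\gamma(t)\le1/(1-t)$, then for each $t_1<1$ every spatial derivative of $\Psi$ is bounded on $[0,t_1]\times\R^d$ by a constant independent of $\beta$ and $\gamma$.
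\end{itemize}

Let $\dd X=\gamma\nabla\Psi(t,X)\,\dd t+\dd W$ with $X_0=0$, where $W$ is a Brownian motion in $\R^d$. Write $A,B,D$ for the tensors of second, third and fourth derivatives of $\Psi$ at $(t,X_t)$, with Euclidean norms. Define
\[
\Gamma(t)=\frac{\E|\nabla\Psi(t,X_t)|^2}{d},\quad K(t)=\frac{\E|B|^2}d,\quad H(t)=\frac{\E\tr A^3}d,\quad V(t)=\int_0^t(s-\Gamma(s))\,\dd s .
\]
Differentiating \eqref{eq:pde} and applying It\^o's formula, we obtain for almost every $t$
\begin{align}
\Gamma'&=d^{-1}\E|A|^2,\qquad \Gamma''=K-2\gamma H,\qquad (\E\tr A)'=-d\,\gamma\,\Gamma',\label{eq:ito1}\\
K'&=d^{-1}\E\bigl[|D|^2-6\gamma A_{il}B_{ljk}B_{ijk}\bigr],\qquad
H'=3d^{-1}\E\bigl[A_{ij}B_{jkl}B_{kil}-\gamma\tr A^4\bigr],\label{eq:ito2}
\end{align}
where repeated indices are summed.

At $t=0$, the permutation symmetry forces $\nabla\Psi=0$, $A=\chi I$ and $B=\chi_3\Theta$. Here $\Theta=p^{-1}\sum_ae_a^{\otimes3}$, so that $|\Theta|^2=d(p-2)$. We call $\chi$ the susceptibility. Thus
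\begin{equation}\label{eq:origin}
\Gamma(0)=0,\qquad\Gamma'(0)=\chi^2,\qquad\Gamma''(0+)=(p-2)\chi_3^2-2\gamma(0)\chi^3 .
\end{equation}

The paramagnetic solution is $\gamma\equiv\beta$. For it, $\Psi(t,x)=\Psi(1,x)+\beta d(1-t)/2$, and $X_t$ has the law of $\beta te_a+W_t$ with $a$ uniform. Hence
\begin{equation}\label{eq:para}
\mathcal P=\frac{\log p}\beta+\frac{\beta d}4,\qquad\Gamma(t)=\Gamma_0(\beta^2t),\qquad V(t)=\frac{t^2}2-\frac{2\psi(\beta^2t)}{d\beta^2}.
\end{equation}
At $\beta=1$ and $x=0$, the derivatives are the cumulants of a uniformly chosen $e_a$. This gives $A=I$, $B=\Theta$ and $|D|^2=(d^4+d)/p-3d^2+6d=d(p^2-6p+12)$. With these tensors, \eqref{eq:ito2} reads
\begin{equation}\label{eq:values}
K=p-2,\quad H=1,\quad K'=p^2-6p+12-6\gamma(p-2),\quad H'=3(p-2)-3\gamma .
\end{equation}
Setting $\gamma=1$ recovers the expansion
\begin{equation}\label{eq:taylor}
\Gamma_0(s)=s+\tfrac12(p-4)s^2+\tfrac16(p^2-18p+42)s^3+O(s^4).
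\end{equation}
Therefore $0<\beta_c\le1$ for all $p$, and $\beta_c<1$ for $p\ge5$. For $p=3$, Sly \cite{Sly} proved that $\Gamma_0(s)<s$ for $0<s\le1$; in his notation $\Gamma_0(s)=\frac32g_3(\frac23s)$. Hence $\beta_c=1$ for $p=3$.

The next lemma is Guerra's bound \cite{Gue}, in its form for fractional moments \cite{Tal}.

\begin{lemma}\label{lem:guerra}
Let $G_1$ be a centered Gaussian process with variance $Nd/2$ and covariance at least $N(e_0\cdot m(\sigma-\tau))^2/2d$. For $\gamma\in\mathcal M_\beta$ and $0<\theta\le\gamma(0)$,
\[
\frac1{\theta N}\log\E\,e^{\theta[G_1+Nh\cdot m]_\beta}\le\Psi(0,h)-\frac d2\int_0^1t\gamma(t)\,\dd t .
\]
The right side bounds $N^{-1}\E[G_1+Nh\cdot m]_\beta$ for every $\gamma\in\mathcal M_\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, we may take $\gamma=\beta\zeta_l$ on $[q_l,q_{l+1})$, where $0=q_0<\dots<q_k=1$ and $\theta/\beta<\zeta_0<\dots<\zeta_{k-1}<1$. Let $(v_\alpha)$ be the unnormalized Ruelle cascade with these parameters \cite[Chap.~2]{book}. Let $z_i(\alpha)$ and $z_0(\alpha)$ be independent Gaussian fields on its leaves, with covariances $q_{\alpha\wedge\alpha'}I$ and $Ndq_{\alpha\wedge\alpha'}^2/2$ respectively.

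The processes $G_1(\sigma)+z_0(\alpha)$ and $\sum_{i=1}^Nz_i(\alpha)\cdot e_{\sigma_i}$ have equal variances. The first has the larger covariance, because $r^2/2d+dq^2/2\ge qr$. The function
\[
x\mapsto\Bigl(\sum_{\sigma,\alpha}v_\alpha e^{\beta(x_{\sigma,\alpha}+Nh\cdot m(\sigma))}\Bigr)^{\theta/\beta}
\]
has nonpositive mixed second derivatives. By Gaussian interpolation, its expectation is smaller for the first process.

By the invariance property of the cascade, the two expectations are the finite factor $\E(\sum v_\alpha)^{\theta/\beta}$ times, respectively,
\[
e^{\theta Nd\int t\gamma/2}\,\E\,e^{\theta[G_1+Nh\cdot m]_\beta}\qquad\text{and}\qquad e^{\theta N\Psi(0,h)} .
\]
This proves the first claim. The second follows from Jensen's inequality and \eqref{eq:lip}.
\end{proof}

The following optimality conditions are derived as in the Ising case \cite{AC}.

\begin{lemma}\label{lem:opt}
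Let $\gamma$ minimize $\mathcal P$ on $\mathcal M_\beta$. Then $V\ge0$ on $[0,1]$. On $\supp\dd\gamma$ we have $V(t)=0$ and $\Gamma(t)=t$. Moreover $0\in\supp\dd\gamma$ and $\chi=\int_0^1\gamma\,\dd t\le1$. If $\beta>\beta_c$, then $\gamma\not\equiv\beta$.
\end{lemma}

\begin{proof}
The derivative of $\mathcal P$ toward $\gamma'$ is $\frac d2\int(\gamma'-\gamma)(\Gamma-t)\,\dd t$. Taking $\gamma'=\beta1_{[s,1]}$ gives $\beta V(s)\ge\int V\,\dd\gamma$ for all $s$. So $\dd\gamma$ is supported on minimizers of $V$. The point $1$ is not a minimizer, since $\Gamma(1)<1$. Together with $\Gamma(0)=0$, this gives $\Gamma(t)=t$ on the support.

Suppose that $q=\min\supp\dd\gamma>0$. On $(0,q)$ we have $\Gamma''=K$. This is positive, because $\nabla\Psi(t,\cdot)$ is bounded and not constant. Hence $\Gamma(t)<t$ on $(0,q)$ and $V(q)>V(0)$, a contradiction. So $0$ is in the support, $\min V=0$, and $V''(0)=1-\chi^2\ge0$.

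At $t=1$ we have $\E\tr A=\beta d(1-\Gamma(1))$. Thus \eqref{eq:ito1} gives
\[
\chi=\beta(1-\Gamma(1))+\int_0^1\gamma\,\Gamma'\,\dd t=\beta-\int\Gamma\,\dd\gamma=\beta-\int t\,\dd\gamma=\int_0^1\gamma\,\dd t .
\]

Finally, the function $V$ of \eqref{eq:para} is increasing for $t\ge1$. If it is nonnegative on $[0,1]$, then $\psi(s)\le ds^2/4\beta^2$ for all $s$, that is, $\beta\le\beta_c$.
\end{proof}

\section{A comparison with the conventional and glassy Potts models}\label{sec:comparison}

The conventional and glassy Potts models are given by
\[
G_{\rm C}(\sigma)=\frac1{\sqrt{2N}}\sum_{i,j}J'_{ij}\,\eta(\sigma_i-\sigma_j),\qquad
G_\Pi(\sigma)=\frac1{\sqrt N}\sum_{i<j}\eta(\sigma_i-\Pi_{ij}(\sigma_j)).
\]
The $J'_{ij}$ are independent standard Gaussians, and the $\Pi_{ij}$ are independent uniform permutations of $\Z_p$. The balanced conventional model is the restriction of $G_{\rm C}$ to $m(\sigma)=0$, with $p$ dividing $N$.

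Bates and Sohn \cite[Theorem~1.3]{BS} proved that, for the balanced model,
\begin{equation}\label{eq:BS}
\lim_{N\to\infty}N^{-1}\E[G_{\rm C}]_\beta=\min_{\mathcal M_\beta}\mathcal P .
\end{equation}
To match their notation, take their inverse temperature to be $\beta p/\sqrt2$ and their measure on $[0,1]$ to be $\dd\gamma/\beta$. Their functional on color-symmetric paths, for which the Lagrange multiplier vanishes, is then $\beta\mathcal P(\gamma)$.

\begin{theorem}\label{thm:equiv}
For every finite $\beta$, we have $F_\beta(0)=\lim N^{-1}\E[G_\Pi]_\beta=\min_{\mathcal M_\beta}\mathcal P$. Hence, for $J_0\le J_c(\beta)$, the Potts gauge glass has the same free energy as the glassy Potts model and the balanced conventional model.
\end{theorem}

\begin{proof}
Put $S=N^{-1}\sum_ie_{\sigma_i}e_{\tau_i}^\top$. The covariance of $G_{\rm C}$ is $N|S|^2/2$. For a uniform permutation,
\[
\E\,\eta(a-\Pi c)\,\eta(a'-\Pi c')=\eta(a-a')\,\eta(c-c')/d .
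\]
So the covariance of $G_\Pi$ is $N(\tr S)^2/2d+O(1)$. By the Lindeberg method, $G_\Pi$ may be replaced by a Gaussian process with covariance $N(\tr S)^2/2d$.

In the Fourier basis, the diagonal entries of $S$ are $N^{-1}\sum_je^{2\pi\mathrm ir(\sigma_j-\tau_j)/p}$ for $r=1,\dots,d$. Their sum is $e_0\cdot m(\sigma-\tau)$, and their squared moduli sum to $|m(\sigma-\tau)|^2$. Therefore
\[
(\tr S)^2/d\le|m(\sigma-\tau)|^2\le|S|^2 .
\]
All three quantities equal $d$ when $\sigma=\tau$ is balanced. Restricting to balanced configurations and applying the Slepian comparison bounds both limits from below by \eqref{eq:BS}. Lemma~\ref{lem:guerra} gives the matching upper bounds.
\end{proof}

\section{The stability of the Potts glass phase}\label{sec:stable}

In the SK model, $\chi=1$ throughout the glass phase \cite{Lop}. In this section we show that Potts spins behave differently. The key is the following inequality.

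\begin{lemma}\label{lem:cubic}
For $\gamma\in\mathcal M_\beta$ and $0\le\theta\le\gamma(0)$, we have $2\chi_3\ge\chi(\chi+\theta)$.
\end{lemma}

\begin{proof}
If $\theta=\beta$, then $\chi=\beta$ and $\chi_3=\beta^2$, and equality holds. By continuity, we may otherwise assume that $\gamma$ is a step function and $0<\theta<\beta$.

For $v\in\R^p$, put $x=p^{-1}\sum_av_ae_a$ and $\bar v=p^{-1}\sum_av_a$, so that $v_a=e_a\cdot x+\bar v$. Define $u(v)=\exp\{\theta(\Psi(0,x)+\bar v)\}$. For distinct colors, $\Theta(e_0,e_1,e_2)=2$. Hence, at $v=0$,
\begin{equation}\label{eq:uder}
\frac{\partial_0u}{\theta u}=\frac1p,\qquad
\frac{\partial_0\partial_1u}{\theta u}=-\frac{\chi-\theta}{p^2},\qquad
\frac{\partial_0\partial_1\partial_2u}{\theta u}=\frac{2\chi_3-3\theta\chi+\theta^2}{p^3}.
\end{equation}
The claim is thus equivalent to $(\partial_0\partial_1u)^2\le\partial_0u\;\partial_0\partial_1\partial_2u$.

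Solve \eqref{eq:pde} by the Cole--Hopf transformation on each step of $\gamma$. The noise $(e_a\cdot z)_a$ becomes a vector with independent, identically distributed coordinates when a common Gaussian is added, and this addition only produces a constant factor. So $u$ is obtained from $\sum_ae^{\beta v_a}$ by finitely many operations of three kinds:
\begin{itemize}
\item multiplication by a positive constant;
\item convolution with an isotropic Gaussian on $\R^p$;
\item raising to a power $\alpha\in(0,1)$.
\end{itemize}
The last operation occurs at least once. Until it first occurs, the function is a multiple of $\sum_ae^{\beta v_a}$.

Let $\mathcal C$ be the class of finite functions of the form
\[
u(v)=\int\Bigl(1-\prod_aw_\omega(v_a)\Bigr)\nu(\dd\omega),
\]
where $\nu$ is a $\sigma$-finite measure and each $w_\omega:\R\to[0,1]$ is nonincreasing. The first two operations preserve this form. For the third, we use
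\[
u^\alpha=C_\alpha\int_0^\infty(1-e^{-su})s^{-1-\alpha}\,\dd s .
\]
If $u=\sum_ae^{\beta v_a}$, then $e^{-su}$ is a product of the required kind. If $u\in\mathcal C$, then $e^{-su(v)}=\E\prod_a\prod_{\omega\in\mathcal N}w_\omega(v_a)$, where $\mathcal N$ is a Poisson process of intensity $s\nu$. In both cases $u^\alpha\in\mathcal C$. So our function $u$ belongs to $\mathcal C$.

Put $k_\omega=w_\omega(0)-w_\omega(\varepsilon)\ge0$. The forward difference of $u$ at the origin, with step $\varepsilon$ in $j$ distinct coordinates, equals
\[
(-1)^{j+1}\int k_\omega^{\,j}\,w_\omega(0)^{p-j}\,\nu(\dd\omega).
\]
By the Cauchy--Schwarz inequality, the square of the $j=2$ integral is at most the product of the $j=1$ and $j=3$ integrals. Divide by $\varepsilon^4$ and let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:stable}
\textup{(a)} Let $p\ge4$ and $\beta_1>\beta_c$. There are $\bar\chi<1$ and $\theta>0$ such that, for every finite $\beta\ge\beta_1$, every minimizer of $\mathcal P$ satisfies $\chi\le\bar\chi$ and $\gamma(0)\ge\theta$.

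\textup{(b)} Let $p=3$. There is $\beta_2>1$ such that, for $1<\beta<\beta_2$, every minimizer satisfies $\chi<1$ and $\gamma(0)>0$.
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
Take $\beta_n\to\beta\in[\beta_1,\infty]$ and minimizers $\gamma_n$. Since $\int\gamma_n\le1$, we have $\gamma_n(t)\le1/(1-t)$, and (R) applies. Along a subsequence, $\gamma_n$ converges almost everywhere to a right-continuous $\gamma$ on $[0,1)$. Likewise, $\Psi_n$ and its spatial derivatives converge locally uniformly on $[0,1)\times\R^d$. The limit satisfies \eqref{eq:ito1} and \eqref{eq:origin}, and $V_n\to V\ge0$ uniformly on $[0,1]$. It suffices to show that $\chi=\lim\chi_n<1$ and that $\gamma_n(0)$ cannot tend to zero.

Put $\theta_*=\gamma(0)\le1$. The functions $\max(\gamma_n,\min(\theta_*,\beta_n))$ also satisfy the hypothesis of (R), and their $L^1$ distance from $\gamma_n$ tends to zero. Applying Lemma~\ref{lem:cubic} to them gives $2\chi_3\ge\chi(\chi+\theta_*)$ in the limit.

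Suppose that $\chi=1$. Then $V\ge0$ forces $\Gamma''(0+)\le0$. Since $p\ge4$, \eqref{eq:origin} gives
\[
0\ge\tfrac14(p-2)(1+\theta_*)^2-2\theta_*\ge\tfrac12(1-\theta_*)^2 .
\]
So $\theta_*=1$ and $\beta\ge1$. Because $\gamma\ge1$ and $\int\gamma_n=\chi_n\to1$, we get $\int|\gamma_n-1|\to0$. By \eqref{eq:lip}, $\Psi$ is then the solution with constant coefficient $1$.

If $\beta=1$, this is the paramagnetic solution, and $V\ge0$ contradicts $\beta>\beta_c$ as in Lemma~\ref{lem:opt}. If $\beta>1$, the function $u$ of \eqref{eq:uder} with $\theta=1$ is a multiple of a Gaussian convolution of $(\sum_ae^{\beta v_a})^{1/\beta}$, which means $\max_ae^{v_a}$ for $\beta=\infty$. The derivative $\partial_0\partial_1$ of this last function is a nonzero, nonpositive measure. Hence $\partial_0\partial_1u(0)<0$, and \eqref{eq:uder} gives $\chi>1$. This contradiction proves $\chi<1$.

By (R), there is now $t_0>0$ such that $\Gamma_n(t)<t$ on $(0,t_0]$ for large $n$. By Lemma~\ref{lem:opt}, the smallest positive point $q_n$ of $\supp\dd\gamma_n$ exists and exceeds $t_0$. We may assume $q_n\to q$.

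If $\gamma_n(0)\to0$, then $\gamma=0$ on $[0,q)$, so $\Gamma$ is convex there. Also $\Gamma\le\lim\Gamma_n(q_n)=q$ on this interval. Hence $\Gamma(t)\le t$ on $[0,q)$, with strict inequality for small $t>0$. So $V(q)>0$, which contradicts $V_n(q_n)=0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
If $\chi<1$, then $0$ is an isolated point of $\supp\dd\gamma$, so $\gamma(0)>0$. It remains to exclude a sequence $\beta_n\downarrow1$ with $\chi_n=1$.

For such a sequence, $\gamma_n\le\beta_n$ and $\int\gamma_n=1$, so $\gamma_n\to1$ in $L^1$. Then $V_n(t)\to\int_0^t(s-\Gamma_0(s))\,\dd s$ uniformly, and the limit is positive on $(0,1]$ by Sly's inequality. Therefore $q_n=\max\supp\dd\gamma_n$ is positive and tends to zero.

Uniformly on $[0,q_n]$, the formulas \eqref{eq:values} thus hold up to $o(1)$, with $\gamma=\gamma_n(t)$. For $r=K/2H$ and $p=3$, they give
\[
r=\tfrac12+o(1),\qquad r'=-\tfrac32\gamma_n+o(1).
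\]
We have $\Gamma_n''=2H(r-\gamma_n)$. The conditions $\chi_n=1$ and $V_n\ge0$ force $\gamma_n(0)\ge r(0)$. For large $n$, it follows that $r$ is strictly decreasing on $[0,q_n]$. Hence $\Gamma_n''<0$ almost everywhere on $(0,q_n)$. This gives $\Gamma_n(q_n)<q_n$, which contradicts Lemma~\ref{lem:opt}.
\end{proof}

\section{A discussion based on the gauge symmetry}\label{sec:gauge}

Regard $G$ in \eqref{eq:G} as a function of $Y$. Let $\QQ$ and $\PP_b$ be the laws of $Y$ at $J_0=0$ and at $J_0=b$. The gauge transformation $Y_{ij}\to U_{\tau_i-\tau_j}Y_{ij}$ preserves $\QQ$ and $[G]_\beta$. Averaging the density $\dd\PP_b/\dd\QQ$ over $\tau$ gives
\[
L=p^{-N}\sum_\sigma e^{bG(\sigma)-b^2dN/4}.
\]
Thus $\E_{\PP_b}[e^{\theta[G]_\beta}/L]=\E_\QQ\,e^{\theta[G]_\beta}$. Write $\KL$ for relative entropy. The Gibbs variational inequality then gives, for every law $\PP'$ of $Y$ and every $\theta>0$,
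\begin{equation}\label{eq:gauge}
\theta\,\E_{\PP'}[G]_\beta\le\log\E_\QQ\,e^{\theta[G]_\beta}+\E_{\PP'}\log L+\KL(\PP'\|\PP_b).
\end{equation}
We shall apply this to a perturbation of $\PP_b$. To bound $\log L$, we first find the most favorable direction of the magnetization.

\begin{lemma}\label{lem:direction}
Let $s>0$. On each sphere $|x|=\mathrm{const}>0$, the function $\E\log\sum_ae^{e_a\cdot(x+sz)}$ is maximal exactly at the positive multiples of the vectors $e_a$.
\end{lemma}

\begin{proof}
Put $v_a=e_a\cdot x$. Up to a constant, the function equals $\E\max_a(v_a+\varepsilon_a)$. Here the $\varepsilon_a$ are independent, and each is the sum of a standard Gumbel variable and a Gaussian of variance $\varsigma=ps^2$. Let $\Phi$ be their distribution function and let $\lambda=\Phi'/\Phi$.

We claim that $\lambda$ is strictly convex; this is an inequality of GHS type \cite{EN}. We have $\lambda''(t)=\kappa_3/\varsigma^3$, where $\kappa_j$ are the cumulants of the density proportional to $e^{\ell}$, with $\ell(w)=-e^{-w}-(w-t)^2/2\varsigma$. Under this density, the polynomial
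\[
k(w)=(w-\kappa_1)^2-(\kappa_3/\kappa_2)(w-\kappa_1)-\kappa_2
\]
is orthogonal to affine functions and has two real roots. Since $\ell'$ is strictly convex, $\ell'$ minus its chord through these roots has the sign of $k$. Hence $0<\E[\ell'k]=-\E k'=\kappa_3/\kappa_2$, which proves the claim.

The derivative of the expected maximum in $v_a$ is $\int\lambda(t-v_a)\prod_c\Phi(t-v_c)\,\dd t$. Suppose that three coordinates satisfy $v_a\ge v_{a'}>v_{a''}$. Move them along the vector field
\[
(v_{a'}-v_{a''},\ v_{a''}-v_a,\ v_a-v_{a'}),
\]
which preserves their sum and their sum of squares. The ordering becomes strict at once, and the strict convexity of $\lambda$ then makes the function increase. So at a maximum, all coordinates except the largest are equal.
\end{proof}

Now put $b=\beta_c$ and $\kappa=p^{-1/2}$. Since $2\kappa^2\le1$, we can write
\[
g_{ij}=\tilde g_{ij}+\kappa\sqrt{2/N}\,y_i .
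\]
Here the $y_i\in\R^d$ are independent standard Gaussian vectors, and $\tilde g$ is a centered Gaussian array independent of them. Then
\begin{equation}\label{eq:split}
G_0(\sigma)=\tilde G(\sigma)+\kappa\sum_iy_i\cdot M_{m(\sigma)}e_{\sigma_i},\qquad M_m=\frac1p\sum_c(e_c\cdot m)\,U_{-c},
\end{equation}
where $\tilde G$ depends only on $\tilde g$. Note that $M_{m(\sigma)}=N^{-1}\sum_jU_{-\sigma_j}$. For $m$ in the convex hull of the $e_a$, we have
\[
\|M_m\|\le1,\qquad|M_me_a|=|m|,\qquad\tr M_m^\top M_m=|m|^2,\qquad M_{qe_c}=qU_{-c}.
\]

Let $f:\R^d\to\R^d$ be smooth with compact support. Let $\PP^\delta$ be the law of $Y$ at bias $b$ when each $y_i$ is replaced by $y_i+\delta f(y_i)$. For small $\delta$, a change of variables and an integration by parts give
\begin{equation}\label{eq:KL}
\KL(\PP^\delta\|\PP_b)\le N\,\E\bigl[\delta y\cdot f+\tfrac12\delta^2|f|^2-\log\det(I+\delta\nabla f)\bigr]=O(N\delta^2).
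\end{equation}
Here and below, $y$ inside an expectation is a standard Gaussian vector.

Define
\[
\mathcal Q=\{q\in(0,1]:\ \psi(b^2q)=b^2dq^2/4\}.
\]
This set is finite, and it may be empty. Indeed, $\psi$ is analytic on $(0,\infty)$, and \eqref{eq:taylor} excludes an accumulation at $0$. Each $q\in\mathcal Q$ maximizes $\psi(b^2q)-b^2dq^2/4$, so $\Gamma_0(b^2q)=q$.

For $q\in\mathcal Q$, define the response function
\[
u_q(y)=q\,\E_z\frac{\sum_ae_a\,e^{e_a\cdot x}}{\sum_ae^{e_a\cdot x}},\qquad x=b^2qe_0+b\kappa qy+b\sqrt{q-\kappa^2q^2}\,z .
\]
It is continuous and bounded, and it satisfies
\begin{equation}\label{eq:uqmean}
\E\,e_0\cdot u_q(y)=dq\,\Gamma_0(b^2q)=dq^2 .
\end{equation}

\begin{lemma}\label{lem:L}
We have $\limsup_NN^{-1}\E_{\PP_b}\log L\le0$. If $\E f(y)\cdot u_q(y)\le0$ for all $q\in\mathcal Q$, then
\[
\limsup_{N\to\infty}N^{-1}\E_{\PP^\delta}\log L\le o(\delta)\qquad(\delta\downarrow0).
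\]
\end{lemma}

\begin{proof}
As in Ref.~\cite{EK}, we split $L$ according to the value $m$ of $m(\sigma)$. There are polynomially many terms. The logarithm of each is an $O(\sqrt N)$-Lipschitz function of independent standard Gaussians. It therefore suffices to bound the expected logarithm of each term.

Fix $m$, and put $q=|m|/\sqrt d$ and $M=M_m$. Since $\kappa^2\|M\|^2\le\kappa^2|m|\le q$, the matrix $\Sigma=(qI-\kappa^2M^\top M)^{1/2}$ is defined. Conditionally on the $y_i$, we interpolate between $\tilde G(\sigma)$ and $\sum_ie_{\sigma_i}\cdot\Sigma z_i$. With $R=m(\sigma-\tau)$, the difference of their covariances is
\[
N\bigl(\tfrac12|R|^2-qe_0\cdot R\bigr)=\tfrac N2\bigl(|R-qe_0|^2-dq^2\bigr).
\]
So the replacement costs at most $Nb^2d(1-q)^2/4$.

Next we write $|m|^2/2=m\cdot m(\sigma)-dq^2/2$ and drop the constraint on $\sigma$. The expected logarithm of the term, divided by $N$, is at most
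\[
\mathcal A(m,\delta)=\E\log\Bigl[\frac1p\sum_ae^{\,e_a\cdot(b^2m+b\kappa M^\top(y+\delta f(y))+b\Sigma z)}\Bigr]-\frac{b^2dq}2-\frac{b^2dq^2}4 .
\]
The vector $\kappa M^\top y+\Sigma z$ has covariance $qI$. By Lemma~\ref{lem:direction} and \eqref{eq:psi},
\[
\mathcal A(m,0)\le\psi(b^2q)-b^2dq^2/4\le0 .
\]
The value $0$ is attained only at $m=0$ and at $m=qe_c$ with $q\in\mathcal Q$. This proves the first claim.

The functions $\mathcal A(m,0)$ and $\partial_\delta\mathcal A(m,0)$ are continuous on the compact convex hull of the $e_a$, and $\partial_\delta^2\mathcal A$ is bounded. The derivative $\partial_\delta\mathcal A(m,0)$ vanishes at $m=0$. At $m=qe_c$ it equals $b\kappa\,\E f\cdot u_q\le0$, as one sees by shifting the colors by $c$. Hence $\max_m\mathcal A(m,\delta)\le o(\delta)$.
\end{proof}

We can now locate the multicritical point. The inequality $J_c(\beta)\ge J_c(\beta_c)$ below is Nishimori's \cite{N81}, and the location agrees with the replica result of Ref.~\cite{N26b}. A general variational formula on the Nishimori line is given in Ref.~\cite{YWF}.

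\begin{proposition}\label{prop:M}
We have $J_c(\beta)\ge\beta_c$ for all $0<\beta\le\infty$, and $J_c(\beta_c)=\beta_c$. The Nishimori line is ferromagnetic for $J_0>\beta_c$. At zero bias, the free energy has its paramagnetic value if and only if $\beta\le\beta_c$.
\end{proposition}

\begin{proof}
Use \eqref{eq:gauge} with $b=\beta_c$ and $\PP'=\PP_b$. Gaussian concentration gives $\log\E_\QQ\,e^{\theta[G]_\beta}\le\theta\,\E_\QQ[G]_\beta+\theta^2Nd/4$. Apply Lemma~\ref{lem:L}, and let $N\to\infty$ and then $\theta\to0$. This yields $\phi(\beta,\beta_c)\le\phi(\beta,0)$, so $J_c(\beta)\ge\beta_c$.

Put $\Lambda(\beta,k)=\beta\phi(\beta,k/\beta)-\log p-\beta^2d/4$. Gaussian integration by parts shows that $\Lambda$ is nonincreasing in $\beta$, and Jensen's inequality gives $\Lambda(\beta,0)\le0$. For any $b>0$,
\[
\Lambda(b,0)=\lim N^{-1}\E_\QQ\log L,\qquad\Lambda(b,b^2)=\lim N^{-1}\KL(L\QQ\|\QQ)\ge0 .
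\]
Hence $\Lambda(\beta_c,0)=\Lambda(\beta_c,\beta_c^2)=0$, and so $\Lambda(\beta,0)=0$ for $\beta\le\beta_c$.

For $b>\beta_c$, Theorem~\ref{thm:equiv} and Lemma~\ref{lem:opt} give $\Lambda(b,0)<0$. The event $\{\log L\ge N\Lambda(b,0)/2\}$ has exponentially small probability under $\QQ$, by concentration. Under $L\QQ$ its probability tends to one. So $\Lambda(b,b^2)>0$, which implies $J_c(b)<b$. Finally, $\Lambda(\beta_c,b^2)\ge\Lambda(b,b^2)>0$ gives $J_c(\beta_c)\le b^2/\beta_c$. Let $b\downarrow\beta_c$.
\end{proof}

\section{The reentrance of the ferromagnetic boundary}\label{sec:main}

\begin{theorem}\label{thm:main}
\textup{(a)} For every $p\ge4$ and every $\beta_1>\beta_c$,
\[
\inf_{\beta_1\le\beta\le\infty}J_c(\beta)>\beta_c .
\]
Thus, for all $J_0$ in an interval $(\beta_c,\beta_c+\varepsilon)$, the system is ferromagnetic at $\beta=J_0$, while its magnetization vanishes at every $\beta\ge\beta_1$ and in the ground state.

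\textup{(b)} For $p=3$, we have $J_c(\beta)>\beta_c=1$ whenever $1<\beta<\beta_2$.
\end{theorem}

\begin{proof}
We prove (a). The proof of (b) is the same, with $\beta$ held fixed and Theorem~\ref{thm:stable}(b) in place of Theorem~\ref{thm:stable}(a). Put $b=\beta_c\le1$.

\medskip\noindent\emph{Step 1: reduction to a case of equality.}
Apply Lemma~\ref{lem:guerra} with a minimizer of $\mathcal P$, and use Theorems~\ref{thm:equiv} and \ref{thm:stable} together with (R). We obtain constants $\bar\chi<1$, $\theta>0$ and $C$ such that
\begin{equation}\label{eq:two}
F_\beta(h)\le F_\beta(0)+\tfrac12\bar\chi|h|^2+C|h|^3,\qquad
\log\E_\QQ\,e^{\theta[G]_\beta}\le\theta NF_\beta(0)
\end{equation}
for all finite $\beta\ge\beta_1$. By \eqref{eq:basic}, both bounds extend to $\beta=\infty$.

Suppose that (a) fails. Then there are $\beta_n\to\beta\in[\beta_1,\infty]$, $J_n\to b$ and fields $h_n$ with
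\[
F_{\beta_n}(h_n)-|h_n|^2/2J_n>F_{\beta_n}(0).
\]
The $h_n$ are bounded, because $F$ is Lipschitz. They are bounded away from zero, by \eqref{eq:two} and $\bar\chi<1/b$. By Proposition~\ref{prop:M}, any limit point $h\ne0$ satisfies
\begin{equation}\label{eq:equality}
F_\beta(h)-\frac{|h|^2}{2b}=F_\beta(0)=\max_{h'}\Bigl\{F_\beta(h')-\frac{|h'|^2}{2b}\Bigr\}.
\end{equation}
The convex function $F_\beta$ is touched from above at $h$ by a smooth function. It is therefore differentiable at $h$, with gradient $m_*=h/b\ne0$.

From now on, $\langle\,\cdot\,\rangle$ refers to $\hat G=G_0+Nh\cdot m$. For a unit vector $v$ and $t>0$, the restriction of $[\hat G]_\beta$ to $\{v\cdot(m-m_*)>\varepsilon\}$ is at most $[\hat G+Nt(v\cdot(m-m_*)-\varepsilon)]_\beta$. Taking $t$ small and using differentiability and Gaussian concentration, we obtain the following.
\begin{itemize}
\item[(C)] For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, with probability tending to one, restricting to $\{|m-m_*|>\varepsilon\}$ lowers $[\hat G]_\beta$ by at least $\varepsilon'N$.
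\end{itemize}

\medskip\noindent\emph{Step 2: the response of a cold spin.}
Put $w_a=M_{m_*}e_a$. Along a subsequence, the functions $\E[\langle1_{\sigma_1=a}\rangle\mid y_1=y]$ converge weak-$*$ in $L^\infty(\R^d)$ to limits $\pi_a(y)$. Define $u(y)=\sum_a\pi_a(y)w_a$. We have $N^{-1}\sum_ie_0\cdot M_{m(\sigma)}e_{\sigma_i}=|m(\sigma)|^2$. So (C) and the symmetry between sites give
\begin{equation}\label{eq:umean}
\E\,e_0\cdot u(y)=|m_*|^2 .
\end{equation}

Put $\beta'=\min(\beta,2b)$, so that $\beta'>b$. We claim that, for all colors $a,c$ and almost every $y$,
\begin{equation}\label{eq:tail}
\pi_a(y)\le Ce^{-\beta'\kappa\,y\cdot(w_c-w_a)} .
\end{equation}
Let $Z_a(y)$ be $[\hat G]_\beta$ restricted to $\sigma_1=a$, with $y_1$ set equal to $y$.

First take $y=0$, and condition on the couplings $g_{ij}$ with $i,j\ne1$. The remaining couplings $(\tilde g_{1j},g_{j1})_{j\ne1}$ are Gaussian with covariance at most the identity. The diagonal coupling cancels in $Z_a(0)-Z_c(0)$, and this difference is a $2\sqrt d$-Lipschitz function of them. Their law is invariant under $(\tilde g_{1j},g_{j1})\to(U_k\tilde g_{1j},U_{-k}g_{j1})$, which shifts $\sigma_1$. Hence the conditional mean of $Z_a(0)-Z_c(0)$ is $h\cdot(e_a-e_c)$. Gaussian concentration gives
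\[
\E\,e^{\beta'(Z_a(0)-Z_c(0))}\le C
\]
uniformly in $N$.

In particular, each $Z_a(0)$ is within $O(1)$ of $[\hat G]_\beta$ in probability. By (C), configurations with $|m-m_*|>\varepsilon$ are therefore negligible in each $Z_a(y)$. For fixed $y$, \eqref{eq:split} then gives
\[
Z_a(y)=Z_a(0)+\kappa\,y\cdot w_a+o(1)\quad\text{in probability}.
\]
Given $y_1=y$, we also have $\langle1_{\sigma_1=a}\rangle\le\min(1,e^{\beta'(Z_a(y)-Z_c(y))})$, because $\beta'\le\beta$. Taking expectations and passing to the limit proves \eqref{eq:tail}.

\medskip\noindent\emph{Step 3: equality determines the response.}
Under $\PP^\delta$,
\[
G\ge\hat G-\frac{N|h|^2}{2b}+\delta\kappa\sum_if(y_i)\cdot M_{m(\sigma)}e_{\sigma_i}.
\]
By \eqref{eq:basic}, \eqref{eq:equality} and (C), along our subsequence,
\[
\liminf N^{-1}\E_{\PP^\delta}[G]_\beta\ge F_\beta(0)+\delta\kappa\,\E f(y)\cdot u(y).
\]
Suppose that $\E f\cdot u_q\le0$ for all $q\in\mathcal Q$. Insert the last bound into \eqref{eq:gauge}, and use \eqref{eq:KL}, \eqref{eq:two} and Lemma~\ref{lem:L}. This gives $\theta\delta\kappa\,\E f\cdot u\le o(\delta)$, and hence $\E f\cdot u\le0$.

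This implication holds for every test function $f$, and $\mathcal Q$ is finite. By Farkas' lemma, there are $\rho_q\ge0$ such that
\begin{equation}\label{eq:farkas}
u=\sum_{q\in\mathcal Q}\rho_qu_q\quad\text{almost everywhere}.
\end{equation}
We take the right side as a continuous version of $u$. From \eqref{eq:tail} and $\sum_a\pi_a=1$, we get for every $c$ and every $y$
\begin{equation}\label{eq:utail}
|u(y)-w_c|\le C\sum_{a:\,w_a\ne w_c}e^{-\beta'\kappa\,y\cdot(w_c-w_a)} .
\end{equation}

\medskip\noindent\emph{Step 4: strong fields.}
Choose a vector $v$ such that $v\cdot e_0>v\cdot e_a$ for $a\ne0$, and such that distinct vectors $w_a$ have distinct products with $v$. Let $c$ maximize $v\cdot w_c$. As $t\to\infty$, \eqref{eq:utail} gives $u(tv)\to w_c$. On the other hand, \eqref{eq:farkas} gives $u(tv)\to\lambda e_0$, where $\lambda=\sum_q\rho_qq$.

So $w_c=\lambda e_0$, and $w_{c+a}=U_aw_c=\lambda e_a$ for all $a$. In particular $|m_*|^2=d\lambda^2$, and $\lambda>0$. Let $q_-$ be the smallest $q$ with $\rho_q>0$. Equations \eqref{eq:uqmean}, \eqref{eq:umean} and \eqref{eq:farkas} give
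\[
\lambda^2=\sum_q\rho_qq^2\ge q_-\lambda,\qquad\text{so that}\quad q_-\le\lambda .
\]

Now take $y=te_0$ with $t\ge0$. By \eqref{eq:utail},
\[
e_0\cdot(\lambda e_0-u(te_0))\le Ce^{-\beta'\kappa\lambda pt}.
\]
By \eqref{eq:farkas}, the left side is the sum of the nonnegative terms $\rho_q\,e_0\cdot(qe_0-u_q(te_0))$. Keep only the term $q_-$, and within it only the event $|z|\le1$. This gives, for some $C'>0$,
\[
e_0\cdot(\lambda e_0-u(te_0))\ge C'e^{-b\kappa q_-pt}.
\]
Since $\beta'\lambda>bq_-$, the two bounds are incompatible for large $t$. So \eqref{eq:equality} is impossible, and the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $p\ge4$, the ferromagnetic boundary of the infinite-range Potts gauge glass was shown to lie strictly beyond the multicritical bias at every lower temperature, including zero. The proof does not need to know how many steps of replica symmetry breaking occur. It uses two properties of the Parisi measure, a susceptibility below one and an atom at zero overlap. Both fail for the SK model, whose boundary is vertical.

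The results also clarify the replica symmetric picture of Ref.~\cite{Y}. Under the scaling \eqref{eq:scaling}, the multicritical point found there tends to $(\beta,J_0)=(1,1)$. By Proposition~\ref{prop:M} and \eqref{eq:taylor}, the true point is different for $p\ge5$, although it still lies on the Nishimori line. The discrete and Gaussian models have the same free energy in this limit. The difference between them reported in Ref.~\cite{Y} is therefore not a thermodynamic one, in agreement with Ref.~\cite{N26b}.

Some questions remain open. For $p=3$, the proof of Theorem~\ref{thm:main} gives reentrance at any $\beta>1$ at which $\chi<1$, but we have verified this condition only near $\beta=1$. The proof gives no numerical value for $J_c(\beta)-\beta_c$, and it does not show that $J_c$ is monotone. Models with a fixed coordination number $\xi$, and models in finite dimensions, are not covered.

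\end{document}
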